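\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gb}{\beta}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\DeclareMathOperator{\var}{Var}

\title[Free energy of directed polymers: a short proof]{A short proof of the free energy bounds for directed polymers in dimension $1+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lacoin's theorem that the directed polymer in dimension $1+2$ is in the very strong disorder phase at every temperature. It yields both of his bounds on the free energy for a general environment, with the correct power $\gb^{-2}$ in place of $\gb^{-4}$ in the upper bound. The main step applies Bonami's fourth moment inequality to a single term of a chaos expansion. No spatial coarse graining is needed.
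\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}
Let $P$ be the law of the simple random walk $S$ on $\Z^d$ started at $0$, and let $(\go_{i,x})_{i\ge1,\,x\in\Z^d}$ be i.i.d.\ real variables with law $Q$. The letters $P$ and $Q$ also stand for the expectations. Our hypotheses are those of \cite{L}: the $\go_{i,x}$ have mean $0$ and variance $1$, and for some $B>0$,
\begin{equation}\label{hyp}
\gl(\gb):=\log Qe^{\gb\go_{1,0}}<\infty\qquad\text{for }0\le\gb\le B.
\end{equation}
The normalized partition function at inverse temperature $\gb$ is
\[
W_N:=P\prod_{i=1}^N\zeta_{i,S_i},\qquad\text{where }\zeta_{i,x}:=e^{\gb\go_{i,x}-\gl(\gb)} .
\]
We write $W_N(x)$ for the contribution of the paths with $S_N=x$. The polymer measure $\mu_N$ has density $W_N^{-1}\prod_{i\le N}\zeta_{i,S_i}$ with respect to $P$.

\subsection{Strong and very strong disorder}
The sequence $(W_N)$ is a positive martingale of mean one. One speaks of \textsl{strong disorder} if it tends to $0$. The \textsl{free energy}
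\[
p(\gb):=\lim_{N\to\infty}\frac1NQ\log W_N\le0
\]
exists, is the almost sure limit of $N^{-1}\log W_N$, and is non-increasing in $\gb$ (see \cite[Proposition 2.5]{CSY} and \cite[Theorem 3.2]{CY}). One speaks of \textsl{very strong disorder} if $p(\gb)<0$, and $\bar\gb_c(d)$ denotes the infimum of such $\gb$.

For $d=1,2$, strong disorder at every $\gb>0$ was established in \cite{CH,CSY}. Comets and Vargas \cite{CV} showed that $\bar\gb_c(1)=0$. The main result of Lacoin \cite{L} is that for $d=2$, some constant $c$ and all small $\gb>0$,
\begin{equation}\label{lacoin}
-\exp\Big(-\frac1{c\gb^2}\Big)\le p(\gb)\le-\exp\Big(-\frac c{\gb^4}\Big),
\end{equation}
whence $\bar\gb_c(2)=0$. The upper bound was improved by Nakashima \cite{N14}, and Berger and Lacoin \cite{BL} found that $\log|p(\gb)|\sim-\pi/\gb^2$. Berger, Caravenna and Turchi \cite{BCT} and Berger and Nakajima \cite{BN} have since determined $p(\gb)$ up to a constant factor.

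These upper bounds rest on a coarse graining at the diffusive scale and on a change of measure in each cell. The change of measure requires a statistic which is large with \emph{high} probability under the size-biased law $W_N\,\mathrm dQ$, and hence a careful variance estimate under that law. A second route to $\bar\gb_c(2)=0$ is the theorem of Junk and Lacoin \cite{JL1,JL2} that the thresholds for strong and very strong disorder coincide. It passes through a localization theorem for the endpoint, and its conclusion is qualitative.

\subsection{Presentation of the results}
We prove the following statement, which contains \eqref{lacoin} with $c=\max(4,C)$.

\begin{theorem}\label{main}
Let $d=2$ and assume \eqref{hyp}. There are $C,\gb_0>0$, depending on the law of the environment, such that for $0<\gb\le\gb_0$,
\[
-\exp\Big(-\frac1{4\gb^2}\Big)\le p(\gb)\le-\exp\Big(-\frac C{\gb^2}\Big).
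\]
Consequently $\bar\gb_c(2)=0$, and $p$ is not analytic at $0$.
\end{theorem}

The last sentence follows from the bounds, since $p$ is non-increasing, negative for small $\gb>0$, and vanishes at $0$ faster than any power.

The proof is short because a \emph{small} size-biased probability is enough. We threshold the term of degree $k$ in a chaos expansion of $W_n$, with $n=2^k$. This gives an event of probability at most about $a^{-k}$ under $Q$, and at least about $3^{-k}$ under the size-biased law. The number $3$ comes from Bonami's inequality and is universal. The number $a$ is of order $\gb^2\log n$, and can be made as large as we like. In $5^k$ successive time blocks the size-biased environment is very likely to produce the event somewhere, while for large $a$ a union bound rules this out under $Q$. All we need to know about the walk is the number of sites it can reach and the sum of its return probabilities.

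The lower bound comes from a stopping time argument which works in every dimension. With a few more lines we therefore also recover the one-dimensional results of \cite{L}, without the logarithmic loss that occurs there for non-Gaussian environments.

\begin{theorem}\label{one}
Let $d=1$ and assume \eqref{hyp}. There is $c>0$ such that $-800\gb^4\le p(\gb)\le-c\gb^4$ for all small $\gb>0$.
\end{theorem}

\begin{rem}\rm
Our contribution is the proof, and we do not reach the sharp estimates of \cite{BL,BCT,BN} for $d=2$ or of \cite{N19} for $d=1$. The following ingredients are borrowed; all are proved below.

The bound \eqref{CV} is from \cite{CV}. Its combination with \eqref{split} and with repeated trials along the path (Lemma \ref{trials}) is the argument of Junk and Lacoin \cite[Sections 3 and 4]{JL1}, which is the closest earlier work. Our Lemma \ref{event} takes the place of the difficult part of their proof. Multilinear statistics of high degree appear in \cite{GLT,BL,BCT}, and hypercontractivity was applied to polymer moments in \cite{CSZ}. Projecting a likelihood ratio on polynomials, and pairing Bonami's inequality with that of Paley and Zygmund, are standard in hypothesis testing \cite{KWB}. The lower bound uses the overlap computation of \cite{CH,CSY} and restarts the martingale at a level crossing, as Junk does in \cite{J}.
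\end{rem}

\subsection{Organization of the paper}
Section \ref{warm} collects three elementary tools. The upper bound of Theorem \ref{main} is proved in Section \ref{upper} and the lower bound in Section \ref{lower}. Section \ref{dimone} treats Theorem \ref{one} and plays no role in dimension two.

\section{Some preliminary computations}\label{warm}

\subsection{Fractional moment}
Decompose $W_{rN}$ according to $S_N,S_{2N},\dots,S_{rN}$. Subadditivity of the square root and independence of the time blocks give $Q\sqrt{W_{rN}}\le\big(Q\sum_x\sqrt{W_N(x)}\big)^r$. For $d=2$ the walk has $(N+1)^2$ possible positions at time $N$, so $\sum_x\sqrt{W_N(x)}\le2N\sqrt{W_N}$ by Cauchy--Schwarz. Since $Q\log W_{rN}\le2\log Q\sqrt{W_{rN}}$, we obtain for $d=2$ and every $N\ge1$,
\begin{equation}\label{CV}
p(\gb)\le\frac2N\log\Big(2N\,Q\sqrt{W_N}\Big).
\end{equation}
Moreover, if $W\ge0$ has mean one and $F$ is any event, Cauchy--Schwarz on $F$ and on $F^c$ gives
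\begin{equation}\label{split}
Q\sqrt W\le\sqrt{Q(F)}+\sqrt{Q[W\ind_{F^c}]}.
\end{equation}

\subsection{Intersections of two walks}
Let $u(i):=\sum_xP(S_i=x)^2=P(S_{2i}=0)$ and $R_n:=\sum_{i=1}^nu(i)$. For $d=1,2$ one has $u(i)=\big(4^{-i}\binom{2i}i\big)^d\sim(\pi i)^{-d/2}$, so
\begin{equation}\label{R}
R_n\sim2\sqrt{n/\pi}\quad(d=1),\qquad R_n\sim\frac{\log n}\pi\quad(d=2).
\end{equation}
Let $\Lambda_n:=\{1,\dots,n\}\times\{-n,\dots,n\}^d$. For $A\subset\Lambda_n$, write $A\subset S$ if $S_i=x$ for all $(i,x)\in A$. By the Markov property,
\[
D_j(n):=\sum_{A\subset\Lambda_n,\ |A|=j}P(A\subset S)^2=\sum_{0=i_0<i_1<\dots<i_j\le n}\ \prod_{l=1}^ju(i_l-i_{l-1}),
\]
with $D_0(n)=1$. Every gap $i_l-i_{l-1}$ is at most $n$, and all choices of gaps at most $n/j$ occur. Hence for $j\ge1$,
\begin{equation}\label{D}
(R_{\lfloor n/j\rfloor})^j\le D_j(n)\le(R_n)^j.
\end{equation}

\subsection{Random signs}
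Let $t$ be a median of $\go_{1,0}$, and let $\xi_{i,x}\in\{-1,1\}$ be the sign of $\go_{i,x}-t$. Ties are broken by independent coins, biased so that $Q\xi_{i,x}=0$. From now on the environment is the i.i.d.\ field of pairs $(\go_{i,x},\xi_{i,x})$, and $\cF_n$ is generated by the pairs with $i\le n$.

Omitting indices, we have $Q[\xi\go]=Q|\go-t|=:\kappa>0$. By \eqref{hyp} and dominated convergence, $(\zeta-1)/\gb\to\go$ in $L^2$ as $\gb\downarrow0$. Therefore
\begin{equation}\label{rho}
\rho:=Q[\xi\zeta]\sim\kappa\gb,\qquad\sigma^2:=\var\zeta\sim\gb^2.
\end{equation}
The products $\xi_A:=\prod_{(i,x)\in A}\xi_{i,x}$ are orthonormal. We recall Bonami's inequality \cite{Bo} with its usual proof (see \cite[Section 9.1]{OD}).

\begin{lemma}\label{bonami}
If $f$ is a finite linear combination of the $\xi_A$ with $|A|\le k$, then $\|f\|_4^2\le3^k\|f\|_2^2$.
\end{lemma}

\begin{proof}
Use induction on the number of signs involved, the case of constants being trivial. Write $f=f_0+\xi f_1$, where $f_0$ and $f_1$ do not involve the sign $\xi$ and have degrees at most $k$ and $k-1$. Then
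\[
Qf^4=Qf_0^4+6Q[f_0^2f_1^2]+Qf_1^4\le\big(\|f_0\|_4^2+3\|f_1\|_4^2\big)^2,
\]
and $\|f_0\|_4^2+3\|f_1\|_4^2\le3^k(\|f_0\|_2^2+\|f_1\|_2^2)=3^k\|f\|_2^2$.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{main}}\label{upper}

In this section $d=2$. The first lemma provides an event that size-biasing makes much more likely. The second turns any such event into a bound on the free energy.

\begin{lemma}\label{event}
Fix $a>1$, and set $k:=\lceil\pi a/(\rho^2\log2)\rceil$ and $n:=2^k$. There is an event $E\in\cF_n$ such that, as $\gb\downarrow0$,
\[
Q(E)\le(a+o(1))^{-k}\qquad\text{and}\qquad Q[W_n\ind_E]\ge(3+o(1))^{-k}.
\]
\end{lemma}

\begin{lemma}\label{trials}
Let $n,m\ge1$ and $N:=nm$. If $E\in\cF_n$ and $q:=Q[W_n\ind_E]$, then
\[
Q\sqrt{W_N}\le\sqrt{mN^2Q(E)}+e^{-qm/2}.
\]
\end{lemma}

\begin{proof}[Proof of the upper bound from Lemmas \ref{event} and \ref{trials}]
Take $a=10^5$ and $m=5^k$, so that $N=10^k$ and $mN^4=(a/2)^k$. For small $\gb$ we have $q\ge4^{-k}$, and thus
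\[
2N\,Q\sqrt{W_N}\le2\big(\tfrac12+o(1)\big)^{k/2}+2\cdot10^k\exp\big(-\tfrac12(5/4)^k\big).
\]
The right-hand side tends to $0$ as $\gb\downarrow0$. By \eqref{CV}, $p(\gb)\le-1/N=-10^{-k}$ for small $\gb$. This is the required bound, since $k=O(\gb^{-2})$ by \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{event}]
For $A\subset\Lambda_n$ we have
\[
w_A:=Q[W_n\xi_A]=\rho^{|A|}P(A\subset S).
\]
Indeed, for a fixed path, each site of $A$ contributes a factor $\rho$ if it lies on the path and a factor $0$ otherwise. Put $v_j:=\sum_{|A|=j}w_A^2=\rho^{2j}D_j(n)$. By \eqref{R} and the choice of $k$, both $\rho^2R_n$ and $\rho^2R_{\lfloor n/k\rfloor}$ tend to $a$. Since $a>1$ and $k\to\infty$, \eqref{D} gives
\begin{equation}\label{v}
v_k=(a+o(1))^k,\qquad s:=\Big(\sum_{j=0}^{2k}v_j\Big)^{1/2}\le(a+o(1))^k.
\end{equation}
Define
\[
X:=\sum_{A\subset\Lambda_n,\ |A|=k}w_A\xi_A,\qquad E:=\{X>v_k/2\}.
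\]
Then $QX^2=Q[W_nX]=v_k$. Chebyshev's inequality gives $Q(E)\le4/v_k$, which proves the first claim.

Since the signs square to one, we can write $X^2=\sum_{|A|\le2k}c_A\xi_A$. By Lemma \ref{bonami}, $(\sum_Ac_A^2)^{1/2}=\|X\|_4^2\le3^kv_k$. Cauchy--Schwarz then yields
\[
Q[W_nX^2]=\sum_{|A|\le2k}c_Aw_A\le3^kv_ks.
\]
As $Q[W_nX\ind_{E^c}]\le v_k/2$, a second use of Cauchy--Schwarz gives
\[
(v_k/2)^2\le\big(Q[W_nX\ind_E]\big)^2\le3^kv_ks\;Q[W_n\ind_E].
\]
So $Q[W_n\ind_E]\ge3^{-k}v_k/(4s)$, and the second claim follows from \eqref{v}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trials}]
Let $E_{j,x}$ be the event that the environment seen from the space-time point $(jn,x)$ belongs to $E$. Let $F$ be the union of the $E_{j,x}$ over $0\le j<m$ and over the $(jn+1)^2\le N^2$ possible values $x$ of $S_{jn}$. Then $Q(F)\le mN^2Q(E)$.

For every path $S$ we have $F^c\subset\bigcap_{j<m}E_{j,S_{jn}}^c$. Different time blocks of the environment are independent, so
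\[
Q[W_N\ind_{F^c}]\le P\prod_{j=0}^{m-1}Q\Big[\ind_{E^c_{j,S_{jn}}}\prod_{i=jn+1}^{(j+1)n}\zeta_{i,S_i}\Big].
\]
By translation invariance of $Q$, the $j$-th factor is a function, the same for all $j$, of the increments of $S$ in the $j$-th block. The factors are therefore i.i.d.\ under $P$, with mean $Q[W_n\ind_{E^c}]=1-q$. Hence $Q[W_N\ind_{F^c}]\le(1-q)^m\le e^{-qm}$, and we conclude by \eqref{split}.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{main}}\label{lower}

\begin{proposition}\label{low}
In any dimension, if $\gb>0$ is small enough and $n\ge1$ satisfies $\sigma^2R_n\le1/9$, then $p(\gb)\ge-4/n$.
\end{proposition}

For $d=2$, take $n=\lceil\exp(1/(3\gb^2))\rceil$. By \eqref{R} and \eqref{rho}, $\sigma^2R_n\to1/(3\pi)<1/9$. Since $4/n\le\exp(-1/(4\gb^2))$ for small $\gb$, the proposition completes the proof of Theorem \ref{main}.

\begin{proof}
The expansion $W_n=\sum_{A\subset\Lambda_n}P(A\subset S)\prod_{(i,x)\in A}(\zeta_{i,x}-1)$ is orthogonal. So by \eqref{D},
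\[
\var W_n=\sum_{j\ge1}\sigma^{2j}D_j(n)\le\sum_{j\ge1}9^{-j}=\frac18.
\]
Let $h_j:=-Q\log W_j$. By Jensen's inequality, $0\le h_j\le j\gl(\gb)$ and $h_j$ is non-decreasing in $j$. The ratio $W_{i+j}/W_i$ is a convex combination, with $\cF_i$-measurable weights, of copies of $W_j$ that are independent of $\cF_i$. Therefore
\begin{equation}\label{restart}
Q\big[-\log(W_{i+j}/W_i)\,\big|\,\cF_i\big]\le h_j.
\end{equation}
In particular $h_{rn}\le rh_n$, so $p(\gb)\ge-h_n/n$. It remains to show that $h_n\le4$.

Let $T:=n\wedge\inf\{i:W_i\le1/2\}$. Kolmogorov's maximal inequality for martingales gives $Q(T<n)\le4\var W_n\le1/2$. Applying \eqref{restart} with $j=n-i$ on each event $\{T=i\}$, $i<n$, we get $h_n\le-Q\log W_T+h_n/2$, that is,
\begin{equation}\label{stop}
h_n\le-2\,Q\log W_T.
\end{equation}

As $W_{T-1}>1/2$, only the last step has to be controlled. Put $\alpha_i(x):=\mu_{i-1}(S_i=x)$ and $V_i:=\sum_x\alpha_i(x)\go_{i,x}$. Then
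\[
\frac{W_i}{W_{i-1}}=\sum_x\alpha_i(x)\zeta_{i,x}\ge e^{\gb V_i-\gl(\gb)}
\]
by convexity, and
\[
Q[V_i^2\,|\,\cF_{i-1}]=\sum_x\alpha_i(x)^2=\frac{Q[(W_i-W_{i-1})^2\,|\,\cF_{i-1}]}{\sigma^2W_{i-1}^2}.
\]
The event $\{T\ge i\}$ belongs to $\cF_{i-1}$ and implies $W_{i-1}>1/2$. Hence
\[
QV_T^2\le\sum_{i=1}^nQ[V_i^2\ind_{\{T\ge i\}}]\le\frac{4\var W_n}{\sigma^2}\le\frac1{2\sigma^2}.
\]
It follows that $-Q\log W_T\le\log2+\gl(\gb)+\gb/(\sqrt2\,\sigma)$. By \eqref{rho} this is at most $2$ for small $\gb$, and \eqref{stop} gives $h_n\le4$.
\end{proof}

\section{Proof of Theorem \ref{one}}\label{dimone}

The lower bound is Proposition \ref{low} with $n=\lceil\gb^{-4}/200\rceil$, for which $\sigma^2R_n\to2/\sqrt{200\pi}<1/9$.

For the upper bound we cannot afford to lose a power of $N$, and we use a condensed form of the argument of \cite[Section 3]{L}. Fix an integer $L\ge2$, and set $\ell:=\lceil L^3/\rho^2\rceil$, $N:=\ell^2$ and $I_y:=\Z\cap[y\ell,(y+1)\ell)$. For a probability $\nu$ on $I_0$, let $W^\nu$ be the partition function of length $N$ in which $S_0$ has law $\nu$. Let $W^\nu(y)$ be the contribution of the paths ending in $I_y$, and put
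\[
b:=\sup_\nu\sum_{y\in\Z}Q\sqrt{W^\nu(y)},\qquad M_j(y):=\sum_{x\in I_y}W_{jN}(x).
\]
Given $\cF_{jN}$, the variable $M_{j+1}(y)$ is a sum over $z$ of $M_j(z)$ times a copy of $W^{\nu_z}(y-z)$, where $\nu_z$ does not depend on $y$. So $Q\sum_y\sqrt{M_{j+1}(y)}\le b\,Q\sum_z\sqrt{M_j(z)}$. This gives $Q\sqrt{W_{jN}}\le b^j$ and $p(\gb)\le(2/N)\log b$.

Let $U$ be the sum of the signs in the box $1\le i\le N$, $|x|\le(L+1)\ell$, which has at most $4L\ell^3$ sites. Let $F:=\{U>\rho N/2\}$. Chebyshev's inequality gives $Q(F)\le16L/(\rho^2\ell)\le16/L^2$.

A walk started in $I_0$ leaves the box with probability at most $1/L^2$. For a path that stays inside, under the product measure $\prod_{i\le N}\zeta_{i,S_i}\,\mathrm dQ$ the variable $U$ has mean $\rho N$ and variance at most $4L\ell^3$. Hence $Q[W^\nu\ind_{F^c}]\le17/L^2$, and $Q\sqrt{W^\nu}\le9/L$ by \eqref{split}.

Finally, $QW^\nu(y)\le e^{-(|y|-1)_+^2/2}$ by the bound $P(S_N\ge r\ell)\le e^{-r^2/2}$, valid for $r\ge0$. Thus
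\[
b\le\sum_{y\in\Z}\min\big(9/L,\ e^{-(|y|-1)_+^2/4}\big)\le e^{-1}
\]
if $L$ is a large enough absolute constant. By \eqref{rho}, $p(\gb)\le-2/\ell^2\le-c\gb^4$ for small $\gb$.\qed

\end{document}
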